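# Comparing true and calculated local density of states in a weakly disordered two-dimensional electron system

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local density of states (LDOS) of the Anderson model with weak Gaussian disorder is studied rigorously, at energy resolutions both above and far below the scattering rate. We prove an explicit formula, with a power-law error, for the covariance between the LDOS of a sample and the LDOS calculated from a noisy measurement of its potential. In two dimensions it contains two logarithms that are absent in three. Single scattering produces a ring at $2k_F$ in the power spectrum, and weak localization fills the disk inside it. The fluctuations are asymptotically Gaussian. We also find the smallest error with which any calculation can predict the LDOS from the measured potential. The ring tolerates a fixed measurement error, whereas the disk does not.

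## 1. Introduction and Model Details

Scanning tunneling spectroscopy images the interference pattern that disorder imprints on a two-dimensional electron system (2DES). On InAs(110), Morgenstern et al. [1] made three observations.

- The LDOS corrugation is much stronger than in three dimensions, which they ascribed to weak localization.
- Its Fourier transform shows a ring with additional weight inside.
- The LDOS calculated from the measured potential reproduces the statistics of the measured image well, but its pattern only approximately.

Diagrammatic and sigma-model theories predict a diffusive logarithm in the LDOS variance, its spatial form factor, and a ballistic contribution [2–5]. Such predictions have been compared with tunneling data [6], but they come without error bounds. On the rigorous side, Black, Drogin and Hernández [7] proved diffusion on $\mathbb Z^2$ down to the resolution $\lambda^{2+\kappa}$, $\kappa<2/13$, where $\lambda$ is the disorder strength. Their work bounds the fluctuations from above. Local laws at much finer resolution are known for $d\ge3$ [8], and pure point spectrum has been reported for $d=2$ with uniform disorder [9]. We know of no proof of the size of the two-dimensional corrugation.

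Here we determine it for all $\kappa<1/6$, with the exact coefficients. We also derive the cross correlation between true and calculated LDOS and the optimal prediction error. To our knowledge these two results are new even at the perturbative level. The underlying idea, that a change of the potential acts like dephasing, is familiar from conductance fluctuations [10].

Let $H=H_0+\lambda V$ on $\mathbb Z^d$, $d=2,3$. The dispersion of $H_0$ is $\varepsilon(k)=-2\sum_j\cos k_j$, and the $V_y$ are independent standard Gaussians. Fix $E\in(-4,0)$ for $d=2$ or $E\in(-6,-4)$ for $d=3$. The Fermi surface is then convex, with Gaussian curvature $\chi>0$ and velocity $v=\nabla\varepsilon$. We write $\langle\cdot\rangle$ for the normalized average with weight $\delta(\varepsilon-E)$, and set
$$m=(H_0-E-i0)^{-1}_{00},\qquad \nu=\operatorname{Im}m/\pi .$$

The LDOS at resolution $\eta$ is $\rho(x)=\pi^{-1}\operatorname{Im}G_{xx}$, where $G=(H-z)^{-1}$ and $z=E+i\eta$. The measured potential is modeled as
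$$V'=sV+\sqrt{1-s^2}\,W,\qquad 0\le s\le1,$$
with $W$ an independent copy of $V$. Primes denote quantities calculated from $V'$. We study
$$C_s(x)=\operatorname{Cov}\big(\rho(0),\rho'(x)\big)$$
as $\lambda\to0$, in the range
$$\lambda^{2+\kappa}\le\eta\le\lambda,\qquad 0<\kappa<1/6 .$$
Constants may depend on $E$, $\kappa$ and $x$, but not on $\lambda$, $\eta$ or $s$. All results also hold on a torus of side at least $\lambda^{-3}$.

The answer involves only deterministic quantities:
$$w=z+\lambda^2m,\qquad \gamma=\operatorname{Im}w=\eta+\pi\nu\lambda^2,\qquad \alpha=1-\eta/\gamma,$$
$$M=(H_0-w)^{-1},\qquad M_y=M_{0y},\qquad b_x(y)=M_y\overline{M_{y-x}},\qquad p=\lambda^2b_0 .$$
A hat denotes the lattice Fourier transform, and $\int_q=\int_{[-\pi,\pi]^d}d^dq/(2\pi)^d$.

## 2. Results and Discussion

**Theorem 1.** *For every $0<c<\frac12-3\kappa$,*
$$C_s(x)=\frac{s\lambda^2}{\pi^2}\left[\sum_y\operatorname{Im}(M_y^2)\operatorname{Im}(M_{y-x}^2)+\int_q\hat b_x(q)\hat b_x(-q)\frac{s\hat p(q)}{1-s\hat p(q)}+O(\lambda^c)\right].\tag{1}$$
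*Moreover $\mathbb E\rho(0)=\nu+O(\lambda^c)$. If $F$ is a linear combination, with bounded real coefficients, of $\rho$ and $\rho'$ at finitely many fixed sites, then*
$$\mathbb E\,e^{i(F-\mathbb EF)/\lambda}=e^{-\operatorname{Var}F/2\lambda^2}+O(\lambda^c).\tag{2}$$

The first term of (1) is single scattering. The second is the sum of the diffuson and Cooperon ladders, with a factor $s$ for each impurity shared by the two potentials.

**Theorem 2.** *For $d=2$,*
$$\frac{C_s(x)}{\nu^2}=s\lambda^2\left[A(x)\ln\frac1\gamma+B(x)\ln\frac1{1-s\alpha}+O(1)\right],\tag{3}$$
$$A(x)=\frac1{2\pi^2\nu}\left\langle\frac{\cos(2k\cdot x)}{\chi|v|^3}\right\rangle,\qquad B(x)=\frac{2\langle\cos(k\cdot x)\rangle^2}{\pi\langle|v|^2\rangle}.$$
*For $d=3$, $C_s(x)=s\lambda^2[c_3(x)+o(1)]$. Here $c_3$ does not depend on $\eta$ or $s$, and $c_3(0)>0$.*

We first consider the corrugation $C_1(0)/\nu^2$, writing $A=A(0)$ and $B=B(0)$. Its second term is $\lambda^2B\ln(\gamma/\eta)$. In terms of the Drude diffusion constant $D_0=\langle|v|^2\rangle/4\pi\nu\lambda^2$, the prefactor is $1/2\pi^2\nu D_0$. This proves the weak-localization logarithm predicted in [2,3].

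The first term of (3) survives for $\eta\gtrsim\lambda^2$, where the second is bounded. The ratio of the two- and three-dimensional variances therefore diverges even without weak localization. A large ratio alone does not identify that mechanism.

The Fourier transform does separate the two terms. For $\eta=\lambda^{2+\kappa}$,
$$\frac{C_1(x)}{\nu^2\lambda^2\ln(1/\lambda)}\longrightarrow2A(x)+\kappa B(x).$$
The transform of $A(x)$ is supported on the ring $\{2k\}$, with $k$ on the Fermi curve. That of $B(x)$ is proportional to the distribution of $k-k'$ for independent points of the Fermi curve, and it fills the ring. Near the band bottom,
$$A(x)\simeq\frac{J_0(2k_F|x|)}{\pi v_F^2},\qquad B(x)\simeq\frac{2J_0(k_F|x|)^2}{\pi v_F^2}.$$
The disk then has the profile $1/\big(q\sqrt{4k_F^2-q^2}\big)$ and carries the fraction $\kappa/(1+\kappa)$ of the power. To leading order, all the weight inside the ring is due to weak localization.

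We next compare the true and the calculated image. By Theorem 1 both are asymptotically Gaussian, and their correlation coefficient is $C_s(0)/C_1(0)$. The same function limits every other way of using the measured potential.

**Corollary.** *The minimum of $\mathbb E|\rho(0)-\Phi(V')|^2$ over all functions $\Phi$ is $C_1(0)-C_{s^2}(0)$. Let $d=2$ and $\eta=\lambda^{2+\kappa}$. The largest fraction of the variance that any $\Phi$ explains tends to*
$$\frac{2As^2}{2A+\kappa B}\quad\text{for fixed }s<1,\qquad\qquad\frac{2A+B\min(\sigma,\kappa)}{2A+\kappa B}\quad\text{for }1-s=\lambda^\sigma,\ \sigma>0.$$
*For $d=3$ and fixed $s$, it tends to $s^2$.*

*Proof.* The minimizer is $\mathbb E[\rho(0)|V']$. Its variance is the covariance of the LDOS for two copies of $V$ that are independent given $V'$. These copies have correlation $s^2$, so this variance is $C_{s^2}(0)$. Now apply Theorem 2, using $1-s^2\alpha=1-s^2+s^2\eta/\gamma$. ∎

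In two dimensions, no fixed measurement accuracy recovers the disk. Full recovery requires $1-s$ to be as small as $\eta/\gamma$, up to a factor $\lambda^{-o(1)}$. The statistics of $\rho'$, however, equal those of $\rho$ for every $s$. Matching histograms and power spectra can thus coexist with an imperfect match of the patterns, as in [1].

These results concern noninteracting electrons, weak uncorrelated Gaussian disorder and Lorentzian broadening. The 60% corrugation of [1] is not in the weak-disorder limit, and we claim no numerical fit to it. Resolutions finer than $\lambda^{2+1/6}$ are not covered.

## 3. Derivation

We use the operator bounds and the ladder equation of [7,11], in a form rederived below, together with second-order Gaussian concentration [12]. In two dimensions the operator bounds alone lose a power of $\lambda$. The main step is to remove this loss by a self-improving estimate for $\sum_y|G_{0y}|^4$.

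Put $K_s=(1-s\alpha)^{-1}$ and $K=K_1=\gamma/\eta$. Then $1\le K\lesssim\lambda^{-\kappa}$ and $\eta^{-1}\lesssim K\lambda^{-2}$. We write $r=|y|$, and $e_x$ for the unit vector at the site $x$.

### 3.1 The damped propagator

The spectral densities of $H_0$ are smooth near $E$. Each entry of its resolvent is therefore Lipschitz near $E$, up to the real axis. Together with the Ward identity $MM^*=\operatorname{Im}M/\gamma$, this gives
$$\gamma\hat b_x(0)=\operatorname{Im}M_x=\pi\nu\langle\cos k\cdot x\rangle+O(\gamma),\qquad \hat p(0)=\alpha+O(\lambda^2).\tag{4}$$
In particular $1-s\hat p(0)\asymp K_s^{-1}$, and $|\hat b_x|\le\|Me_0\|_2^2\lesssim\gamma^{-1}$.

**Lemma 1.** *(a) Let $k$ be the point of the surface $\varepsilon=\operatorname{Re}w$ at which $v$ points along $y\ne0$. With a constant phase $\vartheta$,*
$$M_y=\frac{e^{i\vartheta}\,e^{ik\cdot y-\gamma r/|v|}}{(2\pi r)^{(d-1)/2}|v|\sqrt\chi}+O(r^{-(d+1)/2}).\tag{5}$$
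*(b) $\sup_q|\sum_yM_yM_{y-x}e^{iq\cdot y}|\lesssim\gamma^{-1/2}$. For $d=2$, also $\sum_yM_y^2M_{y-x}^2=O(1)$.*

*(c) $1-s\hat p(q)\gtrsim K_s^{-1}+\min(1,|q|^2/\gamma^2)$.*

*Proof.* (a) Cut off smoothly to energies $e$ near $E$. The remainder decays faster than any power of $r$, uniformly in $\gamma$.

By stationary phase [13], the spectral density $\int_k\delta(\varepsilon-e)e^{ik\cdot y}$ equals $r^{-(d-1)/2}\sum_\pm a_\pm e^{\pm irh(e)}$. Here $h$ is the support function of the Fermi sea in the direction of $y$, so $h'=1/|v|$. The amplitudes $a_\pm$ are smooth in $e$, uniformly in $r$. Up to $O(1/r)$, $a_+$ is a constant phase times $(2\pi)^{-(d+1)/2}/(|v|\sqrt\chi)$.

Substitute $\xi=h(e)-h(\operatorname{Re}w)$. Then $e-w=\xi\zeta(\xi)-i\gamma$, with $\zeta$ smooth and positive and $\zeta(0)=|v|$. For smooth compactly supported $f$, the difference
$$\frac{f(\xi)}{\xi\zeta(\xi)-i\gamma}-\frac{f(0)}{\xi|v|-i\gamma}$$
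has total variation bounded uniformly in $\gamma$. Indeed, near $0$ it is a sum of products of smooth functions with $\xi/(\xi\zeta-i\gamma)$ and $\xi/(\xi|v|-i\gamma)$. These two factors are bounded and have derivatives $O(1+\gamma/(\xi^2+\gamma^2))$.

The Fourier transform of the difference is therefore $O(1/r)$. The subtracted term is integrated by residues. It gives (5) for the sign $+$ and zero for the sign $-$.

(b) The leading term of $M_{y-x}$ is $e^{-ik\cdot x}$ times that of $M_y$, with the same error as in (5). The errors contribute $O(\ln(1/\gamma))$ to the first sum and $O(1)$ to the second.

The leading terms have phase $jrh+q\cdot y$, with $j=2$ or $4$. The Hessian of $rh$ is positive semidefinite, with trace of order $1/r$. Split a shell $r\asymp R$ into finitely many cones, in each of which one diagonal entry of the Hessian is of order $1/R$.

We use van der Corput's estimate [14]: if $|\phi''|\asymp1/R$ on an interval of length $O(R)$, then $\sum e^{i\phi}=O(R^{1/2})$. Apply it along the corresponding lattice lines and sum by parts. The shell contributes $O(R^{d-1/2-j(d-1)/2}e^{-c\gamma R})$. Summing over dyadic $R$ proves both claims.

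(c) By (5), $|M_y|^2\gtrsim\gamma^{d-1}$ on a cube of side $\lfloor1/\gamma\rfloor$ at distance of order $1/\gamma$ from the origin. By the geometric sum formula, the average of $1-\cos q\cdot y$ over this cube is $\gtrsim\min(1,|q|^2/\gamma^2)$. Hence
$$\hat p(0)-\hat p(q)\gtrsim\hat p(0)\min(1,|q|^2/\gamma^2).$$
Since either $s\hat p(0)$ or $1-s\hat p(0)$ is at least $1/2$, (c) follows. ∎

From (5), $\|Me_0\|_4^4\lesssim\ln(1/\gamma)$. Also $\|Me_0\|_3^3\lesssim\gamma^{-1/2}$ for $d=2$, and $\|Me_0\|_3^3\lesssim\ln(1/\gamma)$ for $d=3$. Define the ladder
$$U_x=\sum_{j\ge0}s^jp^{*j}*b_x,\qquad \hat U_x=\frac{\hat b_x}{1-s\hat p}.$$
Splitting the Plancherel integral at $|q|=\gamma$ and using (c) gives
$$\|U_x\|_2^2\lesssim K_s+\ln(1/\gamma).\tag{6}$$

### 3.2 A priori bounds

For every potential, the Combes–Thomas estimate [15] gives $|G_{xy}|\le2\eta^{-1}e^{-c\eta|x-y|}$. We may therefore replace $\mathbb Z^d$ by the torus of side $\lceil\lambda^{-3}\rceil$, with errors smaller than any power of $\lambda$. The same holds for the deterministic quantities. Indeed, $M$ and the kernels $S^2$, $\tilde M$ below are negligible beyond distance $\lambda^{-7/3}$, and so are the terms $j>\lambda^{-1/3}$ of $U_x$. We drop such errors.

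Write $X\prec a$ if $(\mathbb E|X|^j)^{1/j}\le C_{j,\epsilon}\lambda^{-\epsilon}a$ for all $j$ and all $\epsilon>0$, uniformly in lattice indices. This relation is preserved by products, by conditional expectations and by maxima over sites. All resolvent expressions below are bounded by a power of $1/\lambda$, so events of superpolynomially small probability can be ignored.

We use three standard results.

- **Gaussian concentration** [16]. For $j\ge2$, $\|f-\mathbb Ef\|_{L^j}\le C\sqrt j\,\||\nabla f|\|_{L^j}$.
- **Matrix concentration** [17]. For Hermitian $N\times N$ matrices $X_y$, $\mathbb P(\|\sum V_yX_y\|\ge t)\le2N\exp(-t^2/2\|\sum X_y^2\|)$.
- **The Tomas–Stein theorem** [13]. The operator $\delta(H_0-e)$ is bounded from $\ell^{6/5}$ to $\ell^6$, uniformly for $e$ near $E$. The Euclidean theorem transfers to $\mathbb Z^d$ because the functions involved are band-limited.

**Lemma 2.** *We have $|G_{xy}|\prec K$, $\|M\|_{2\to4}\prec\lambda^{-5/4}$, and*
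$$\|G\|_{1\to4}\prec K\lambda^{-1/4},\qquad\|G\|_{4/3\to4}\prec K\lambda^{-1/2},\qquad\|G\|_{4/3\to2}\prec K\lambda^{-5/4}.$$

*Proof.* Let $\eta_1=\eta+\lambda^2\ln^3(1/\lambda)$, $z_1=E+i\eta_1$ and $S=|H_0-z_1|^{-1/2}$. Then $\|S\|^2\le1/\eta_1$ and $(S^2)_{00}\lesssim\ln(1/\lambda)$.

Integrating the Tomas–Stein bound over $e$ gives $\|S^2\|_{6/5\to6}\lesssim\ln(1/\lambda)$. This persists on the torus, where only $3^d$ periodic images matter. Interpolation with the $\ell^2$ bound yields
$$\|S\|_{2\to4}^2=\|S^2\|_{4/3\to4}\prec\lambda^{-1/2}.$$

For $X_y=\lambda Se_ye_y^TS$ we have $\sum X_y^2=\lambda^2(S^2)_{00}S^2$, whose norm is $O(\ln^{-2}(1/\lambda))$. Hence $\|\lambda SVS\|\le1/2$ outside a negligible event. Since $S(H_0-z_1)S$ is unitary, $G_1=(H-z_1)^{-1}$ equals $SQ_1S$ with $\|Q_1\|\le2$.

The identity
$$G=G_1+(z-z_1)G_1^2+(z-z_1)^2G_1GG_1$$
now gives $G=SQS$ with $\|Q\|\le6+4\eta_1/\eta\prec K$. Comparing Fourier multipliers gives $M=SQ_0S$ with $\|Q_0\|\prec1$. All the claims follow from the norms of $S$ and duality. ∎

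Define
$$n=\big(1+\mathbb E\|Ge_0\|_4^4\big)^{1/4},\qquad\delta=\lambda n^2,\qquad D=\operatorname{diag}(G_{uu}-m).$$
Lemma 2 gives the preliminary bounds $n\prec K\lambda^{-1/4}$ and $\delta\prec\lambda^{1/2}K^2$.

**Lemma 3.** *With derivatives taken in $V$,*
$$\|Ge_x\|_4\prec n,\qquad|\nabla G_{xy}|\prec\delta,\qquad\|\nabla^2G_{xy}\|\prec\lambda^{3/2}Kn^2,\tag{7}$$
$$\|D\|\prec\delta K^{1/2},\qquad\|Ge_x\|_2\prec K^{1/2}\lambda^{-1},\qquad\|(\mathbb EG-M)e_x\|_4\prec\lambda^{3/4}Kn^2.\tag{8}$$

*Proof.* The derivative of $G$ along a diagonal matrix $h$ is $-\lambda GhG$. For $N=\|Ge_x\|_4$, Hölder's inequality gives
$$|\nabla N|\le\lambda\|G\|_{4/3\to4}N.$$
Outside a negligible event, this is at most $\lambda^{1/4}N$. Gaussian concentration gives
$$\|N\|_{L^j}\le\mathbb EN+C\sqrt j\,\lambda^{1/4}\|N\|_{L^j}+O(\lambda),$$
so $N\prec n$. The rest of (7) follows from
$$|\nabla G_{xy}|\le\lambda\|Ge_x\|_4\|Ge_y\|_4,\qquad\|\nabla^2G_{xy}\|\le2\lambda^2\|Ge_x\|_4\|G\|_{4/3\to4}\|Ge_y\|_4 .$$

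Let $\tilde m=\mathbb EG_{00}$, $\tilde w=z+\lambda^2\tilde m$, $\tilde M=(H_0-\tilde w)^{-1}$ and $\tilde D=\operatorname{diag}(G_{uu}-\tilde m)$. By (7) and translation invariance, $\|\tilde D\|\prec\delta$. Gaussian integration by parts gives $\mathbb E[\lambda VG]=-\lambda^2\mathbb E[\operatorname{diag}(G)G]$. Hence
$$\mathbb EG=\tilde M+\lambda^2\tilde M\,\mathbb E[\tilde DG]=M+\lambda^2M\,\mathbb E[DG].\tag{9}$$

Since $|\tilde m|\prec K$, Lipschitz continuity gives $|\tilde M_{00}-m|\prec\eta+\lambda^2K\lesssim\delta$. The Ward identities give
$$\|\tilde Me_0\|_2^2\lesssim1/\operatorname{Im}\tilde w,\qquad\mathbb E\|Ge_0\|_2^2=\operatorname{Im}\tilde m/\eta .$$
Take the $00$ entry of the first equality in (9) and use $\operatorname{Im}\tilde w\ge\lambda^2\operatorname{Im}\tilde m$. This yields
$$|\tilde m-m|\prec\delta+\lambda\delta\eta^{-1/2}\lesssim\delta K^{1/2},$$
which proves the bound on $D$.

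As $\delta K^{1/2}\prec\lambda^{1/2}K^{5/2}\ll1$, we obtain $\|Ge_x\|_2^2=\operatorname{Im}G_{xx}/\eta\prec K\lambda^{-2}$. The last claim follows from the second equality in (9) and the bound on $\|M\|_{2\to4}$. ∎

### 3.3 Gaussian factorization

**Lemma 4.** *Let each of $f_1,\dots,f_4$ be $G_{x_iy}$, $G'_{x_iy}$ or a complex conjugate of one of these, with a common site $y$. Put $\mu_i=\mathbb Ef_i$ and $\mu_{ij}=\mathbb Ef_if_j$. Then*
$$\sum_y\big|\mathbb Ef_1f_2f_3f_4-\mu_{12}\mu_{34}-\mu_{13}\mu_{24}-\mu_{14}\mu_{23}+2\mu_1\mu_2\mu_3\mu_4\big|\prec\lambda^{1/2}K^2n^4 .$$

*Proof.* Let $g=(V,W)$, and let $\tilde g$ be an independent copy. Gaussian interpolation gives the bilinear identity
$$\operatorname{Cov}(f,\Psi)=\mathbb E[\nabla\Psi\cdot Z_f],\qquad Z_f=\int_0^1\mathbb E_{\tilde g}(\nabla f)\big(tg+\sqrt{1-t^2}\,\tilde g\big)\,dt .\tag{10}$$

Set $\Gamma_{ij}=\nabla f_j\cdot Z_{f_i}$, whose mean is $\mu_{ij}-\mu_i\mu_j$. Each term of $\nabla\Gamma_{ij}$ contains one gradient and one Hessian. By (7) and concentration,
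$$|\Gamma_{ij}-\mathbb E\Gamma_{ij}|\prec\theta:=\lambda^{5/2}Kn^4 .\tag{11}$$

Two applications of (10) give
$$\mathbb Ef_1f_2f_3f_4=\mu_1\mathbb Ef_2f_3f_4+\mathbb E[\Gamma_{12}f_3f_4+\Gamma_{13}f_2f_4+\Gamma_{14}f_2f_3],$$
$$\mathbb Ef_2f_3f_4=\mu_2\mu_{34}+\mathbb E[\Gamma_{23}f_4+\Gamma_{24}f_3].$$
Replacing every $\Gamma_{ij}$ by its mean produces the stated combination of moments. Each remainder contains one factor bounded by (11) and two factors $f_i$ or $\mu_i$. By Cauchy–Schwarz and (8), its sum over $y$ is $\prec\theta K\lambda^{-2}$. ∎

### 3.4 The ladder equation

Define
$$T_x(y)=\mathbb E\,G_{0y}\overline{G'_{xy}},\qquad T^+_x(y)=\mathbb E\,G_{0y}G'_{xy},\qquad b_x^+(y)=M_yM_{y-x}.$$
By (7) and (8), both $T_0$ and $T_0^+$ have $\ell^2$ norm at most $n^2$ and $\ell^1$ norm $\prec K\lambda^{-2}$.

**Lemma 5.** *Let $\omega=\lambda^{1/2}K^{3/2}n^2(1+\lambda^{1/4}n)$. Then*
$$\|T_x-b_x-s\lambda^2b_x*T_0\|_2\prec\omega,\qquad\|T^+_x-b^+_x-s\lambda^2b^+_x*T^+_0\|_2\prec\omega .$$

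*Proof.* Let $(G^\sharp,M^\sharp)$ stand for $(\overline{G'},\overline M)$ or $(G',M)$. Let $a$ be a deterministic diagonal matrix with $\sum|a_y|^2=1$, and put $P=GaG^\sharp$.

Insert $G=M-M(\lambda V+\lambda^2m)G$ and integrate by parts in $V$. The derivative of $G^\sharp$ carries a factor $s$. With $\tilde a=a+s\lambda^2\mathbb E\operatorname{diag}P$, we find
$$\begin{aligned}\mathbb EP=M\tilde aM^\sharp&+M\tilde a(\mathbb EG^\sharp-M^\sharp)+\lambda^2M\,\mathbb E[DP]\\&+s\lambda^2M\,\mathbb E[(\operatorname{diag}P-\mathbb E\operatorname{diag}P)G^\sharp].\end{aligned}\tag{12}$$

By translation invariance, the $0x$ entry of $\mathbb EP-M\tilde aM^\sharp$ is the pairing of $a$ with the function to be estimated. We bound the $0x$ entries of the other three terms.

Young's inequality shows that the diagonal of $\tilde a$ has $\ell^2$ norm $\prec K$. The first error is therefore
$$\prec K\,\|Me_0\|_4\,\|(\mathbb EG-M)e_x\|_4\prec\lambda^{3/4}K^2n^2 .$$

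The second is at most
$$\lambda^2\|Me_0\|_2\;\mathbb E\big[\|D\|\,\|G\|_{4/3\to2}\,\|G'e_x\|_4\big]\prec\lambda^{3/4}K^{3/2}n^3 .$$

For the third, Hölder's inequality gives
$$|\nabla P_{uu}|\le\lambda\|Ge_u\|_4\|G'e_u\|_4\big(\|G\|_{4/3\to4}+\|G'\|_{4/3\to4}\big)\prec\lambda^{1/2}Kn^2 .$$
By concentration, this error is
$$\prec\lambda^2\cdot\lambda^{-1}\cdot\lambda^{1/2}Kn^2\cdot K^{1/2}\lambda^{-1}=\lambda^{1/2}K^{3/2}n^2 .$$

All three bounds are $\lesssim\omega$, uniformly in $a$. Duality completes the proof. ∎

### 3.5 Proof of Theorem 1

We first bound $n$, taking $s=1$. Lemma 4 gives
$$n^4\prec1+\|T_0\|_2^2+\lambda^{1/2}K^2n^4.\tag{13}$$
Since $\|p*T_0\|_2\le\|p\|_2\|T_0\|_1\prec K$, Lemma 5 gives $\|T_0\|_2\prec K+\omega$. The preliminary bound on $n$ gives $\omega\prec\lambda^{1/2}K^{5/2}n^2$. Thus
$$n^4\prec K^2+(\lambda K^5+\lambda^{1/2}K^2)\,n^4 .$$
The bracket is $O(\lambda^{1/6})$, so the last term can be absorbed. We obtain $n^2\prec K$, and hence $\omega\prec\lambda^{1/2}K^{3/2}n^2$.

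Now let $s$ be arbitrary. Solve the first equation of Lemma 5 at $x=0$, using $1-s\|p\|_1\asymp K_s^{-1}$. Substitute the result into the equation for general $x$, using $\lambda^2\|b_x\|_1\le1$. This gives
$$\|T_x-U_x\|_2\prec K_s\omega .\tag{14}$$
Inserting (6) and (14) at $s=1$ into (13) improves $K^2$ to $K$, with the same bracket. Therefore
$$n^4\prec K,\qquad\delta\prec\lambda K^{1/2},\qquad\omega\prec\lambda^{1/2}K^2.\tag{15}$$

The second equation of Lemma 5, together with Lemma 1(b), gives
$$\|T_x^+-b_x^+\|_2\prec\lambda^2\gamma^{-1/2}n^2+\omega\lesssim\omega .\tag{16}$$
At $s=1$ and $x=0$, this also controls $\mathbb EG_{0y}^2$.

We can now evaluate every moment in Lemma 4, using (8), (14) and (16). With $s$ replaced by $t$,
$$\sum_y\mathbb E\,G_{0y}^2\overline{G'_{xy}}^{\,2}=\sum_y\big(2U_x(y)^2-b_x(y)^2\big)+R_t,$$
$$\sum_y\mathbb E\,G_{0y}^2G'^{\,2}_{xy}=\sum_yb_x^+(y)^2+R_t^+,$$
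where
$$|R_t|+|R_t^+|\prec K_t^{3/2}\omega+K_t^2\omega^2+\lambda^{1/2}K^3 .$$
Since $\int_0^sK_t^{3/2}dt\lesssim sK^{1/2}$ and $\int_0^sK_t^2dt\lesssim sK$, these errors integrate to $\prec s\lambda^{1/2}K^3$.

We have $\partial\rho(0)/\partial V_y=-\lambda\pi^{-1}\operatorname{Im}G_{0y}^2$. Gaussian interpolation therefore gives the exact formula
$$C_s(x)=\frac{\lambda^2}{2\pi^2}\operatorname{Re}\int_0^sdt\sum_y\mathbb E\Big[G_{0y}^2\overline{G'_{xy}}^{\,2}-G_{0y}^2G'^{\,2}_{xy}\Big],$$
where $G'$ is taken at correlation $t$. Now use Plancherel's identity and
$$\int_0^s\left[\frac2{(1-t\hat p)^2}-1\right]dt=s+\frac{2s^2\hat p}{1-s\hat p}.$$
The product $\hat b_x(q)\hat b_x(-q)$ is real because $b_x(x-y)=\overline{b_x(y)}$. This proves (1), since $\lambda^{1/2}K^3\lesssim\lambda^{1/2-3\kappa}$.

The statement on the mean follows from (8) and (15). For (2), put $\varphi(t)=\mathbb Ee^{it(F-\mathbb EF)/\lambda}$. By (10) and (11), for $0\le t\le1$,
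$$\big|\varphi'(t)+t\lambda^{-2}\operatorname{Var}(F)\,\varphi(t)\big|\prec\theta\lambda^{-2}\prec\lambda^{1/2}K^2 .$$
Integrating from $0$ to $1$ gives (2). ∎

### 3.6 Proof of Theorem 2

In the ladder integral of (1), consider first $|q|\ge\gamma$. By Lemma 1(c) and the Hausdorff–Young inequality, this region contributes at most
$$C\|\hat b_x\|_3^2\|\hat p\|_3\lesssim\lambda^2\|Me_0\|_3^6 .$$
This is $O(1)$ for $d=2$ and $o(1)$ for $d=3$.

Let $d=3$. The region $|q|\le\gamma$ contributes $O(\int_{|q|\le\gamma}|q|^{-2}d^3q)=O(\gamma)$. Since $|M_y|\lesssim1/(1+r)$, dominated convergence applies to the first term of (1). It gives
$$c_3(x)=\pi^{-2}\sum_y\operatorname{Im}(g_y^2)\operatorname{Im}(g_{y-x}^2),\qquad g_y=(H_0-E-i0)^{-1}_{0y}.$$
By (5), the phase of $g_y^2$ along a lattice axis advances asymptotically by an angle in $(0,\pi)$ per site. Hence $c_3(0)>0$.

Let $d=2$. By Lemma 1(b), the first term of (1) is $\frac12\operatorname{Re}\sum_yb_x(y)^2+O(1)$. By (5), it equals
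$$\frac12\ln\frac1\gamma\int_0^{2\pi}\frac{\cos(2k\cdot x)}{4\pi^2\chi^2|v|^4}\,d\phi+O(1),$$
where $\phi$ is the direction of $y$. Since $d\phi=\chi\,dl$ along the Fermi curve, this is $\pi^2\nu^2A(x)\ln(1/\gamma)+O(1)$.

It remains to treat $q=\gamma\xi$ with $|\xi|\le1$. Plancherel's identity gives
$$\sum_yr^2|M_y|^2=\int_k\frac{|v|^2}{|\varepsilon-w|^4}=\frac{\pi\nu\langle|v|^2\rangle}{2\gamma^3}\big(1+O(\gamma)\big),\qquad\sum_yr^4|M_y|^2\lesssim\gamma^{-5}.$$
By Taylor expansion and lattice symmetry,
$$\gamma\hat b_x(\gamma\xi)=\operatorname{Im}M_x+O(|\xi|),\qquad\hat p(\gamma\xi)=\hat p(0)-\beta|\xi|^2+O(|\xi|^4),$$
with $\beta=\frac18\hat p(0)\langle|v|^2\rangle(1+O(\gamma))$. By Lemma 1(c), dropping the remainders changes the rescaled integrand by $O(1/|\xi|)$, which is integrable. What is left is
$$(\operatorname{Im}M_x)^2\int_{|\xi|\le1}\frac{d^2\xi}{4\pi^2}\,\frac{s\hat p(0)}{1-s\hat p(0)+s\beta|\xi|^2}=(\operatorname{Im}M_x)^2\,\frac{\hat p(0)}{4\pi\beta}\ln K_s+O(1).$$
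By (4), this equals $\pi^2\nu^2B(x)\ln K_s+O(1)$, which proves (3). ∎
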